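\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IntR}{\operatorname{Int}^{\mathrm{R}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ol}{\overline}

\title{Reduction of Integer-Valued Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rational functions that map a valuation domain $V$ into itself form a ring $\IntR(V)$. Liu determined the $V$ for which this ring is Prüfer and those for which it is Bézout. We give a short, elementary proof of both classifications. When the maximal ideal is not principal, a rescaled integer-valued rational function reduces to a function with no pole on the projective line over the residue field. Both obstructions follow from this in a few lines.
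\end{abstract}

\section{Introduction}

Rings of integer-valued polynomials are a standard source of non-Noetherian Prüfer domains \cite{CC}. Allowing denominators leads to rings of integer-valued rational functions, which go back to Kochen's work on $p$-adic fields \cite{Kochen} and are Prüfer far more often.

\begin{definition}
For a domain $D$ with field of fractions $K$ and a subset $E$ of $K$, the \textbf{ring of integer-valued rational functions on $E$ over $D$} is
\[
\IntR(E,D)=\{\varphi\in K(x)\mid \varphi(a)\text{ is defined and lies in $D$ for all }a\in E\}.
\]
We abbreviate $\IntR(D,D)$ to $\IntR(D)$.
\end{definition}

A domain is \textbf{Prüfer} if its localizations at prime ideals are valuation domains. This is equivalent to the invertibility of every nonzero ideal with two generators \cite[Theorem 22.1]{Gilmer}. A domain is \textbf{Bézout} if every ideal with two generators is principal. We call a polynomial over a field $k$ \textbf{rootless} if it has no root in $k$; nonzero constants count as rootless. Our aim is a simple proof of the following theorem.

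\begin{theorem}[{\cite[Corollaries 2.30 and 2.33]{Liu}}]\label{Thm:Main}
Let $V$ be any valuation domain, with maximal ideal $\m$ and residue field $k$.
\begin{enumerate}
\item[(a)] $\IntR(V)$ is Prüfer exactly when $\m$ is principal or $k$ is not algebraically closed.
\item[(b)] $\IntR(V)$ is Bézout exactly when $\m$ is principal or $k[x]$ contains two nonconstant rootless polynomials whose degrees are coprime.
\end{enumerate}
\end{theorem}

The conditions were shown to be sufficient by Loper \cite{Loper} and by Cahen and Loper \cite{CL}. Liu proved that they are necessary. That proof attaches to each rational function a piecewise linear function on the divisible hull of the value group, relates its slopes to certain local polynomials, and determines when it agrees with the true valuation. It then studies a change of slope forced by the ideal $(x,t)$, where $0\neq t\in\m$.

We replace this analysis by a ring homomorphism to $k(x)$ and one congruence. The congruence shows that the functions in the image have no pole at $0$. The substitutions $x\mapsto x+c$ and $x\mapsto 1/x$ then exclude poles on the rest of $k\cup\{\infty\}$. If $k$ is algebraically closed, only constants remain, and the kernel is a maximal ideal at which the localization is not a valuation domain.

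Several ingredients come from earlier work. Rescaling by $t$, reducing coefficients, and evaluating at $c+h$ for $h$ of small positive value all occur in \cite[Lemma 2.28 and Proposition 2.32]{Liu}. The latter proposition also tests the ideal $(x,t)$ and arrives at rootless polynomials of consecutive degrees. Our reduction map is the residue map of the classical Gauss valuation, and Lemma \ref{Lem:Key} is an elementary relative of the results on pseudo-divergent sequences in \cite[Section 3]{PS}. Olberding \cite{Olberding} studies the Prüfer property in general through maps to the projective line. Our contribution is to isolate Proposition \ref{Prop:NoPoles}, prove it directly, and deduce both obstructions from it.

In Section 2, we prove Theorem \ref{Thm:Main}. We include the sufficiency, so that the only result we quote is the description of Prüfer domains recalled above. We finish by using the same argument to find which powers of $(x,t)$ are principal.

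\section{Integer-valued rational functions over valuation domains}

Throughout, $V$ is a valuation domain of arbitrary rank with field of fractions $K$, valuation $v$, maximal ideal $\m$, and residue field $k$. We write $R=\IntR(V)$. Since $V[x]\subseteq R$, the field of fractions of $R$ is $K(x)$.

We begin with the known sufficient conditions. Every nonzero ideal of $R$ with two generators is a multiple of a fractional ideal $(1,u)=R+uR$ with $u\in K(x)$, so it is enough to consider these. We use the following observation:
\begin{equation}\label{Eq:Sub}
\text{if $\theta\in K(x)$ maps $K\cup\{\infty\}$ into $V$, then $\theta(u)\in R$ for every $u\in K(x)$.}
\end{equation}
Indeed, the value of $\theta(u)$ at $a\in V$ is $\theta(u(a))$, where $u(a)\in K\cup\{\infty\}$. The first proof below is the classical one of Gilmer and Roquette \cite{GilmerTwo, Roquette}. The second is a variant of the construction of Cahen and Loper.

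\begin{proposition}[\cite{Loper, CL}]\label{Prop:Monic}
If $k[x]$ contains a rootless polynomial of degree $n\geq1$, then $(1,u)^n$ is principal for every $u\in K(x)$, and $R$ is Prüfer. If this happens for two coprime values of $n$, then $R$ is Bézout.
\end{proposition}

\begin{proof}
Make the polynomial monic and lift it to a monic $f\in V[x]$. Then $v(f(a))=n\min\{0,v(a)\}$ for all $a\in K$. Hence, for $0\leq i\leq n$, the function $x^i/f$ maps $K$ into $V$, and its value at $\infty$ is $0$ or $1$. By \eqref{Eq:Sub}, we have $u^i\in f(u)R$, so
\[
(1,u)^n=(1,u,\dots,u^n)=f(u)R.
\]
Thus $(1,u)$ is invertible, and the order of its class in the Picard group divides $n$. If that order divides two coprime integers, then $(1,u)$ is principal.
\end{proof}

\begin{proposition}[\cite{CL}]\label{Prop:Singular}
If $\m=\pi V$ is principal, then $R$ is Bézout.
\end{proposition}

\begin{proof}
If $\pi=0$, then $R$ is a localization of $K[x]$ and hence a principal ideal domain. Otherwise, set
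\[
\theta=\frac{1}{1+\pi x^2}\quad\text{and}\quad\rho=\theta+(1-\theta)x=\frac{1+\pi x^3}{1+\pi x^2}.
\]
Let $j\in\{2,3\}$. For $a\in V$ we have $v(1+\pi a^j)=0$. For $a\in K\setminus V$ we have $v(a)\leq -v(\pi)$, so $v(1+\pi a^j)=v(\pi)+jv(a)<0$. Therefore $\theta$, $1/\rho$, and $x/\rho$ map $K$ into $V$. Their values at $\infty$ are $0$, $0$, and $1$. By \eqref{Eq:Sub}, the elements $\theta(u)$, $1/\rho(u)$, and $u/\rho(u)$ lie in $R$. The first gives $\rho(u)\in(1,u)$, and the other two give $(1,u)\subseteq\rho(u)R$.
\end{proof}

We turn to the converse. \emph{From now on, $\m$ is not principal and $t$ is a fixed nonzero element of $\m$.} This hypothesis enters only through the following standard fact.

\begin{lemma}\label{Lem:Small}
Given $N\geq 1$ and finitely many elements of $\m$, there is $h\in\m$ such that $h^N$ divides all of them.
\end{lemma}

\begin{proof}
One of the elements, say $a$, divides the others. Choose $b\in\m\setminus aV$. Then $a=bc$ with $c\in\m$. One of $b,c$ divides the other, so its square divides $a$. Repeating this gives, for each $j$, an $h\in\m$ with $h^{2^j}\mid a$.
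\end{proof}

\begin{definition}
For $f\in V[x]$, let $\ol f\in k[x]$ be its image modulo $\m$. Let
\[
W=V[x]_{\m[x]}=\{f/g\mid f,g\in V[x],\ \ol g\neq0\}.
\]
The \textbf{reduction} of $\varphi=f/g\in W$, where $\ol g\neq 0$, is $\ol\varphi=\ol f/\ol g$. Reduction is a ring homomorphism $W\to k(x)$.
\end{definition}

The next lemma contains the only computation needed for the converse.

\begin{lemma}\label{Lem:Key}
Let $\varphi\in K(x)$, and suppose that $\varphi(h)\in V$ for every $h\in\m$ that divides $t$. Then $\varphi\in W$, and $\ol\varphi$ has no pole at $0$.
\end{lemma}

\begin{proof}
Write $\varphi=f/g$ with $f=\sum a_ix^i$ and $g=\sum b_ix^i$. After dividing by a coefficient of least value, we may assume that $f,g\in V[x]$ and that some $a_i$ or $b_i$ is a unit. Let $n$ be the least index for which $a_n$ or $b_n$ is a unit. If $b_n$ is a unit, then $\ol g$ vanishes at $0$ to order exactly $n$ and $x^n$ divides $\ol f$, so we are done.

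Suppose instead that $b_n\in\m$, so that $a_n$ is a unit. By Lemma \ref{Lem:Small}, there is $h\in\m$ such that $h^{n+1}$ divides each of $t,a_0,\dots,a_{n-1},b_0,\dots,b_n$. Then $h\neq0$ and $\varphi(h)\in V$, and
\[
a_nh^n\equiv f(h)=\varphi(h)g(h)\equiv0\pmod{h^{n+1}V}.
\]
Hence $h$ divides the unit $a_n$, a contradiction.
\end{proof}

To reach the point at infinity, we rescale the variable. The automorphism $\varphi(x)\mapsto\varphi(tx)$ of $K(x)$ carries $R$ onto
\[
S=\IntR(t^{-1}V,V),
\]
so we may work with $S$ in place of $R$. For polynomials $F,G\in k[x]$ with $G\neq 0$, we put $\deg(F/G)=\deg F-\deg G$, where $\deg 0=-\infty$. Having no pole at $\infty$ means having degree at most $0$.

\begin{proposition}\label{Prop:NoPoles}
Every $\varphi\in S$ lies in $W$, and $\ol\varphi$ has no pole in $k\cup\{\infty\}$.
\end{proposition}

\begin{proof}
Let $c\in V$. If $h\in\m$ divides $t$, then $h$, $h+c$, and $1/h$ all lie in $t^{-1}V$. So Lemma \ref{Lem:Key} applies to $\varphi(x)$, $\varphi(x+c)$, and $\varphi(1/x)$. In particular, $\varphi\in W$. The reductions of the last two functions are $\ol\varphi(x+\ol c)$ and $\ol\varphi(1/x)$; for the latter, multiply the numerator and denominator by a large power of $x$ before reducing. Neither has a pole at $0$, so $\ol\varphi$ has no pole at $\ol c$ or at $\infty$.
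\end{proof}

Both obstructions can now be read off.

\begin{theorem}\label{Thm:NotPrufer}
If $\m$ is not principal and $k$ is algebraically closed, then $\IntR(V)$ is not a Prüfer domain.
\end{theorem}

\begin{proof}
A rational function over an algebraically closed field $k$ with no pole in $k\cup\{\infty\}$ is constant. So reduction maps $S$ onto $k$. Let $\M$ be the kernel. For $r\in S$ and $s\in S\setminus\M$, we have $\ol r\in k$ and $\ol s\in k^\times$, so reduction rules out both $r=xs$ and $s=xr$. Thus neither $x$ nor $1/x$ lies in $S_\M$, whose field of fractions is $K(x)$. Hence $S_\M$ is not a valuation domain.
\end{proof}

\begin{theorem}\label{Thm:NotBezout}
If $\m$ is not principal and $\IntR(V)$ is a Bézout domain, then $k[x]$ contains two nonconstant rootless polynomials of consecutive degrees.
\end{theorem}

\begin{proof}
The fractional ideal $S+xS$ has a generator $\rho=\alpha+\beta x$ with $\alpha,\beta\in S$, and then $1/\rho$ and $x/\rho$ lie in $S$. In particular, $\rho$ is a unit of $W$, so $\ol\rho\neq0$. By Proposition \ref{Prop:NoPoles}, neither $\ol\rho=\ol\alpha+\ol\beta x$ nor $1/\ol\rho$ has a pole in $k$. So if $\ol\rho=F/G$ in lowest terms, then $F$ and $G$ are rootless. The same proposition gives
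\[
\deg\ol\rho=\deg(\ol\alpha+\ol\beta x)\leq1\quad\text{and}\quad\deg(x/\ol\rho)\leq0.
\]
Hence $\deg F=\deg G+1$. Finally, $G$ is not constant, since otherwise $F$ would be linear and have a root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The conditions are sufficient by Propositions \ref{Prop:Monic} and \ref{Prop:Singular}, since Bézout domains are Prüfer. They are necessary by Theorems \ref{Thm:NotPrufer} and \ref{Thm:NotBezout}, since consecutive integers are coprime.
\end{proof}

\subsection{When a power of $(x,t)$ is principal}

The same argument measures the failure of the Bézout property. Let $d$ be the greatest common divisor of the degrees of the rootless polynomials in $k[x]$. Thus $d=0$ exactly when $k$ is algebraically closed.

\begin{corollary}
Suppose that $\m$ is not principal, and let $0\neq t\in\m$ and $n\geq1$. The ideal $(x,t)^n$ of $\IntR(V)$ is principal if and only if $d$ divides $n$.
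\end{corollary}

\begin{proof}
If $d$ divides $n$, then $d\neq0$. By Proposition \ref{Prop:Monic}, the ideal $(x,t)$ is invertible and the order of its class divides $d$, so $(x,t)^n$ is principal.

Conversely, suppose that $(x,t)^n$ is principal. Rescaling carries $(x,t)$ to $t(S+xS)$, so $(S+xS)^n$ has a generator $\rho=\sum_{i=0}^n\alpha_ix^i$ with $\alpha_i\in S$, and $1/\rho$ and $x^n/\rho$ lie in $S$. As in the proof of Theorem \ref{Thm:NotBezout}, we get $\ol\rho=F/G$ with $F$ and $G$ rootless, $\deg\ol\rho\leq n$, and $\deg(x^n/\ol\rho)\leq0$. Thus $n=\deg F-\deg G$, which is a multiple of $d$.
\end{proof}

\end{document}
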